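\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calz}{\mathcal{Z}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\bf A Short Proof of the Uniform Large Deviation Principles for Fractional
Reaction-Diffusion Equations with Superlinear Noise on $\R^n$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
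\end{center}

\begin{abstract}
We give a short proof of B.~Wang's uniform large deviation principle for the
fractional stochastic reaction-diffusion equation on $\R^n$ with polynomial
drift and superlinear noise. We show that a single stability estimate under
Girsanov measures yields both Freidlin-Wentzell bounds and also the compactness
of the level sets of the rate function. For the equation, this estimate is one
application of It\^o's formula. No tail estimates, compact embeddings or
variational representation formulas are needed. The proof covers all noise
exponents $2\le q<p$, where the original theorem requires $2\le q\le 1+\frac p2$.
\end{abstract}

\section{Introduction}

We study the uniform large deviation principle (LDP), as $\eps\to0$, for the
equation
\begin{equation}\label{eq}
du^\eps+(-\Delta)^\alpha u^\eps\,dt+F(t,x,u^\eps)\,dt
=g(t,x)\,dt+\sqrt\eps\,\sigma(t,x,u^\eps)\,dW,
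\qquad u^\eps(0)=u_0,
\end{equation}
on $\R^n$. Here $0<\alpha\le1$ and $W$ is a cylindrical Wiener process in $l^2$.
The drift $F$ is dissipative and grows like $|u|^{p-1}$ for some $p>2$, while
$\sigma$ may grow like $|u|^{q/2}$.

For the classical theory of small noise large deviations we refer to
\cite{DZ,FW}, and for reaction-diffusion equations in bounded domains to
\cite{CR}. Most recent work uses the weak convergence method \cite{BoD,BD},
which Salins \cite{Sal} extended to non-compact sets of initial data. In the
form given in \cite{MSZ,Sal}, an LDP with a good rate function is obtained by
checking two properties:
\begin{itemize}
\item[(a)] for small noise, the controlled stochastic solution is close in
probability to the solution $u_v$ of the noiseless equation with the same
control $v$;
\item[(b)] the map $v\mapsto u_v$ sends weakly convergent sequences to strongly
convergent ones, or at least closed balls to compact sets.
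\end{itemize}

On $\R^n$, where Sobolev embeddings are not compact, (b) has been the hard
part. Wang established it for Lipschitz noise in \cite{W23}, and for
$2\le q\le1+\frac p2$ in \cite{W24}, where the uniform LDP for \eqref{eq} was
first proved. The argument combines uniform tail estimates, local compact
embeddings, the Arzel\`a-Ascoli theorem in a dual space, identification of the
nonlinear limits, and two improvements of the topology of convergence. The
recent extensions \cite{WCW,WY} also obtain (b) from tail estimates. In
\cite{WCW} it is pointed out that this step is responsible for the analogous
restriction on the growth of the noise. Theewis and Veraar \cite{TV} prove (b)
without compact embeddings by maximal regularity and approximation, but their
criticality condition does not allow arbitrary $p$.

The purpose of this paper is to show that (b) needs no separate proof, since it
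is a consequence of (a). The reason is as follows. Fix a small $\eps$, and let
$Q_v$ be the Girsanov measure of a deterministic control $v$. Property (a) says
that $u^\eps$ is close to $u_v$ with $Q_v$-probability greater than $\frac12$.
If $v_k\to v$ weakly, then $Q_{v_k}(D)\to Q_v(D)$ for every event $D$. So for
large $k$ the events ``$u^\eps$ is close to $u_{v_k}$'' and ``$u^\eps$ is close
to $u_v$'' both have $Q_{v_k}$-probability greater than $\frac12$. They must
intersect, and therefore $u_{v_k}$ is close to $u_v$. The same kind of event
gives each of the two large deviation bounds in a few lines (see
Proposition~\ref{crit}).

Our first result is the Freidlin-Wentzell uniform LDP over bounded initial data
(Theorem~\ref{main}). It contains \cite[Theorem 4.1]{W24}, with the same path
space and the same good rate function. The second is the Dembo-Zeitouni uniform
LDP over compact initial data (Theorem~\ref{main1}). Both rest on one stability
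estimate (Lemma~\ref{stab}), which requires no moment bounds for the stochastic
solution. Apart from textbook facts we quote only the existence theorem for
monotone equations \cite{RRW} and It\^o's formula for the squared norm
\cite{GS}. Neither involves large deviations or the dependence of solutions on
controls.

Several of the ingredients are known. The absorption of the superlinear noise
by the dissipation in Lemma~\ref{struct} is taken from \cite{W24}. The
hypothesis of Proposition~\ref{crit} is that of Salins \cite{Sal}, written with
a change of measure in place of a shift of the noise. He derived the two bounds
from it through the variational formula and an equicontinuous Laplace principle,
and treated goodness of the rate function as an additional condition. Our lower
bound is the classical tilting argument \cite{FW}. Our upper bound uses a
stopped version of F\"ollmer's drift \cite{Fo,Le}, which also underlies the
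variational formula; see \cite{CD} for a recent use of tilted measures and
entropy in large deviations for stochastic PDEs. The last step of
Lemma~\ref{stab} is a simple form of the stochastic Gronwall argument, cf.\
\cite{TV}. We have not found the implication from (a) to (b) in the literature.

Section 2 proves the general criterion. Section 3 states the assumptions and
settles well-posedness, and Section 4 proves the uniform LDPs.

\section{A change of measure criterion for uniform large deviations}

Fix $T>0$. Let $W=\{W_k\}_{k\ge1}$ be a sequence of independent standard Wiener
processes on $(\Omega,\calf,P)$, and let $\{\calf_t\}$ be the augmented
filtration that they generate. Put $\calh=L^2(0,T;l^2)$, and write $|\cdot|$ for
the norm of $l^2$. Let $\cala_N$ be the set of progressively measurable
$l^2$-valued processes $v$ with $\|v\|_\calh\le N$ almost surely. For
$v\in\cala_N$ and $\eps\in(0,1)$, set
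\[
Z^\eps_v=\exp\Big(\frac1{\sqrt\eps}\int_0^Tv\cdot dW-\frac1{2\eps}\|v\|_\calh^2\Big),
\qquad dQ^\eps_v=Z^\eps_v\,dP,
\qquad W^\eps_v=W-\frac1{\sqrt\eps}\int_0^\cdot v\,dt .
\]
By Girsanov's theorem, $Q_v^\eps$ is a probability measure under which
$W^\eps_v$ is a cylindrical Wiener process. Note that
\begin{equation}\label{logz}
\eps\ln Z^\eps_v-\tfrac12\|v\|_\calh^2=\sqrt\eps\int_0^Tv\cdot dW^\eps_v .
\end{equation}
We also use the martingale representation theorem: every
$\xi\in L^2(\Omega,\calf_T)$ equals $\E\xi+\int_0^T\eta\cdot dW$ for some
progressively measurable $\eta$ with $\E\|\eta\|^2_\calh<\infty$. For
functionals of finitely many $W_k$ this is in \cite[Chapter V]{RY}, and the
general case follows by density and It\^o's isometry.

Let $(\cale,\rho)$ be a Polish space and $\cale_0$ a set. For $x\in\cale_0$ and
$\eps\in(0,1)$, let $X^\eps_x$ be an $\calf_T$-measurable random variable in
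$\cale$, and let $\calg_x:\calh\to\cale$ be a Borel map. With
$\inf\emptyset=\infty$, define
\begin{equation}\label{rate0}
I_x(\phi)=\inf\big\{\tfrac12\|v\|_\calh^2:\ v\in\calh,\ \calg_x(v)=\phi\big\},
\qquad I_x^s=\{\phi\in\cale: I_x(\phi)\le s\}.
\end{equation}
The rate function $I_x$ is called good if $I_x^s$ is compact for all
$s\in[0,\infty)$.

\begin{defn}\label{fw}
The Freidlin-Wentzell uniform LDP holds for $\{X^\eps_x\}$ on $\cale_0$, with
rate functions $I_x$, if for all $s_0>0$ and $\delta>0$,
\begin{align}
\liminf_{\eps\to0}\ \inf_{x\in\cale_0}\ \inf_{\phi\in I_x^{s_0}}
\Big(\eps\ln P\big(\rho(X^\eps_x,\phi)<\delta\big)+I_x(\phi)\Big)&\ge0,
\label{fw1}\\
\limsup_{\eps\to0}\ \sup_{x\in\cale_0}\ \sup_{0\le s\le s_0}
\Big(\eps\ln P\big(\dist(X^\eps_x,I_x^s)\ge\delta\big)+s\Big)&\le0.
\label{fw2}
\end{align}
\end{defn}

\begin{prop}\label{crit}
Suppose that for all $N>0$ and $\delta>0$,
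\begin{equation}\label{hyp}
\lim_{\eps\to0}\ \sup_{x\in\cale_0}\ \sup_{v\in\cala_N}
Q^\eps_v\Big(\rho\big(X^\eps_x,\calg_x(v)\big)\ge\delta\Big)=0 .
\end{equation}
Then each $\calg_x$ maps weakly convergent sequences to convergent sequences,
the infimum in \eqref{rate0} is attained when it is finite, each $I_x$ is good,
and \eqref{fw1}--\eqref{fw2} hold.
\end{prop}

\begin{proof}
We drop the indices $\eps$ and $x$. Given $N>0$ and $\delta>0$, put
$\gamma=2N\sqrt\eps$ and consider the events
\[
\Omega_v=\Big\{\rho\big(X,\calg(v)\big)<\delta,\quad
\big|\eps\ln Z_v-\tfrac12\|v\|_\calh^2\big|<\gamma\Big\},\qquad v\in\cala_N .
\]
By \eqref{logz} and Chebyshev's inequality, the second condition fails with
$Q_v$-probability at most $\eps N^2/\gamma^2=\frac14$. Hence by \eqref{hyp}
there is $\eps_0=\eps_0(N,\delta)\in(0,1)$ such that
\begin{equation}\label{half}
Q_v(\Omega_v)>\tfrac12
\qquad\text{for all }\eps\le\eps_0,\ x\in\cale_0,\ v\in\cala_N .
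\end{equation}
All the assertions follow from \eqref{half}.

\smallskip
{\bf Step 1: compactness of level sets.}
Let $v_k\to v$ weakly in $\calh$. Take $N>\sup_k\|v_k\|_\calh$ and any
$\delta>0$, and fix $\eps=\eps_0$. For deterministic $h,h'\in\calh$ the Wiener
integrals are jointly Gaussian, which gives the familiar identity
\[
\E(Z_hZ_{h'})=e^{(h,h')_\calh/\eps}.
\]
Thus the sequence $Z_{v_k}-Z_v$ is bounded in $L^2(\Omega)$, and its inner
product with each $Z_h$ tends to zero. Since it lies in the linear span of the
$Z_h$, it tends to zero weakly in $L^2(\Omega)$. In particular
\[
Q_{v_k}(\Omega_v)\to Q_v(\Omega_v)>\tfrac12 .
\]
As $Q_{v_k}(\Omega_{v_k})>\frac12$ as well, $\Omega_v$ and $\Omega_{v_k}$ have a
common point $\omega$ when $k$ is large. Both $\calg(v)$ and $\calg(v_k)$ are
within $\delta$ of $X(\omega)$, so $\rho(\calg(v_k),\calg(v))<2\delta$. This
proves that $\calg(v_k)\to\calg(v)$.

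Closed balls of $\calh$ are weakly sequentially compact and the norm is weakly
lower semicontinuous. Therefore a finite infimum in \eqref{rate0} is attained,
and
\begin{equation}\label{level}
I^s=\big\{\calg(v):\ \tfrac12\|v\|_\calh^2\le s\big\}
\quad\text{is compact.}
\end{equation}

In the remaining steps $s_0$ and $\delta$ are given, $N=\sqrt{2s_0}$ and
$\eps\le\eps_0(N,\delta)$.

\smallskip
{\bf Step 2: lower bound.}
For $\phi\in I^{s_0}$ choose $v\in\calh$ with $\calg(v)=\phi$ and
$\frac12\|v\|_\calh^2=I(\phi)$. By \eqref{half},
\[
P\big(\rho(X,\phi)<\delta\big)\ge P(\Omega_v)=\int_{\Omega_v}Z_v^{-1}\,dQ_v
\ge\tfrac12\,e^{-(I(\phi)+\gamma)/\eps}.
\]
Since $\gamma=2N\sqrt\eps\to0$, this gives \eqref{fw1}.

\smallskip
{\bf Step 3: upper bound.}
Let $0\le s\le s_0$ and $D=\{\dist(X,I^s)\ge\delta\}$. For \eqref{fw2} it
suffices to show that $P(D)\le e^{-(s-\gamma)/\eps}$. Suppose this fails. Then
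the martingale
\[
Y(t)=\frac12+\frac{P(D\,|\,\calf_t)}{2P(D)}
\]
satisfies
\[
Y(0)=1,\qquad \tfrac12\le Y\le P(D)^{-1}<e^{(s-\gamma)/\eps},\qquad
Y(T)=\tfrac12\ \text{ outside }D .
\]
Write $dY=\eta\cdot dW$ and put $h=\sqrt\eps\,\eta/Y$, so that $Y$ is the
stochastic exponential of $\eps^{-1/2}\int_0^\cdot h\cdot dW$. Define
\[
\tau=\inf\Big\{t:\ \frac12\int_0^t|h|^2\,dr\ge s\Big\}\wedge T,
\qquad v=h\,1_{[0,\tau]} .
\]
Then $\frac12\|v\|^2_\calh\le s$, with equality if $\tau<T$. Hence
$v\in\cala_N$, $\calg(v)\in I^s$ and $Z_v=Y(\tau)$.

On $\Omega_v$ the point $X$ is within $\delta$ of $\calg(v)\in I^s$, so $D$ does
not occur. Moreover, on $\Omega_v$ we have
$\frac12\|v\|_\calh^2<\eps\ln Y(\tau)+\gamma<s$, so $\tau=T$. Therefore
$Z_v=Y(T)=\frac12$ almost surely on $\Omega_v$. This gives
$Q_v(\Omega_v)\le\frac12$, contrary to \eqref{half}.
\end{proof}

\section{Existence and uniqueness of solutions}

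Let $H=L^2(\R^n)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$, and
let $V=H^\alpha(\R^n)$, with
$\|u\|_V^2=\|u\|^2+\|(-\Delta)^{\alpha/2}u\|^2$. Fix $p>2$ and put
$p'=p/(p-1)$. We write $\|\cdot\|_r$ for the norm of $L^r=L^r(\R^n)$, and
$\call_2$ for the space of Hilbert-Schmidt operators from $l^2$ to $H$. Set
\[
\calv=V\cap L^p,\qquad \Lambda(u)=\|u\|_V^2+\|u\|_p^p,\qquad
\cale=C([0,T],H)\cap L^2(0,T;V)\cap L^p(0,T;L^p).
\]
The norm of $\cale$ is taken to be the largest of the three norms. The space
$\calv$ is reflexive and dense in $H$, so $\calv\subset H\subset\calv^*$. Both
$\calv$ and $\cale$ are separable Banach spaces, so their Borel sets are Borel
in $H$ and in $C([0,T],H)$, respectively. An adapted $H$-valued process with
paths in $\cale$ is therefore a random variable in $\cale$, and it agrees
$dt\times P$-almost everywhere with a progressively measurable $\calv$-valued
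process.

We assume that $g\in L^2(0,T;H)$, and that $F:[0,T]\times\R^n\times\R\to\R$ is
continuous and satisfies, for all $a,b\in\R$,
\begin{gather}
F(t,x,a)a\ge\lambda_1|a|^p-\psi_1(t,x),\label{f1}\\
|F(t,x,a)|\le\psi_2(t,x)|a|^{p-1}+\psi_3(t,x),\label{f2}\\
\big(F(t,x,a)-F(t,x,b)\big)(a-b)\ge
\lambda_2\big(|a|^{p-2}a-|b|^{p-2}b\big)(a-b)-\psi_4(t,x)|a-b|^2.\label{f3}
\end{gather}
Here $\lambda_1,\lambda_2>0$, $\psi_1\in L^1(0,T;L^1)$,
$\psi_2,\psi_4\in L^\infty(0,T;L^\infty)$ and $\psi_3\in L^{p'}(0,T;L^{p'})$.
The noise coefficient acts on $v\in l^2$ by
\begin{equation}\label{s1}
(\sigma(t,u)v)(x)=\sum_{k=1}^\infty
\big(\sigma_{1,k}(t,x)+\kappa(x)\sigma_{2,k}(t,x,u(x))\big)v_k ,
\end{equation}
where $\sigma_1=\{\sigma_{1,k}\}\in L^\infty(0,T;L^2(\R^n,l^2))$,
$\kappa\in L^2\cap L^\infty$, and the $\sigma_{2,k}$ are measurable functions
with
\begin{gather}
|\sigma_{2,k}(t,x,a)-\sigma_{2,k}(t,x,b)|^2
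\le\alpha_k\big(1+|a|^{q-2}+|b|^{q-2}\big)|a-b|^2,\label{s2}\\
|\sigma_{2,k}(t,x,a)|^2\le\beta_k+\gamma_k|a|^q.\label{s3}
\end{gather}
The positive numbers $\alpha_k,\beta_k,\gamma_k$ and the exponent $q$ satisfy
\begin{equation}\label{s4}
\sum_{k=1}^\infty(\alpha_k+\beta_k+\gamma_k)<\infty,\qquad 2\le q<p .
\end{equation}
These are the hypotheses of \cite{W24}, except that $q\le1+\frac p2$ is assumed
there; note that $1+\frac p2<p$. They remain in force from now on, and $C$
denotes constants depending only on these data.

Define $A(t,u)=-(-\Delta)^\alpha u-F(t,\cdot,u)+g(t)\in\calv^*$ for
$u\in\calv$. We usually omit $t$ from $A$ and $\sigma$. Then \eqref{eq} reads
$du^\eps=A(u^\eps)\,dt+\sqrt\eps\,\sigma(u^\eps)\,dW$. By \eqref{s3} and
H\"older's inequality
$\int\kappa^2|u|^qdx\le\|\kappa\|^2_{2p/(p-q)}\|u\|_p^q$, we have
\begin{equation}\label{sgrow}
\|\sigma(u)\|_{\call_2}^2\le C\big(1+\|u\|_p^q\big).
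\end{equation}

\begin{lem}\label{struct}
There are $\lambda\in(0,1]$, $c>0$ and a nonnegative $f\in L^1(0,T)$ such that,
for almost every $t$ and all $u,y\in\calv$,
\begin{align}
2\langle A(u)-A(y),u-y\rangle+3\|\sigma(u)-\sigma(y)\|_{\call_2}^2
+\lambda\Lambda(u-y)&\le c\|u-y\|^2,\label{mon}\\
2\langle A(u),u\rangle+2\|\sigma(u)\|_{\call_2}^2+\lambda\Lambda(u)
&\le c\|u\|^2+f(t),\label{coer}\\
|\langle A(u),y\rangle|+\|\sigma(u)\|_{\call_2}^2
&\le c\big(\Lambda(u)+\Lambda(y)\big)+f(t).\label{grow}
\end{align}
\end{lem}

\begin{proof}
Take $\lambda=\min\{1,\lambda_1,2^{1-p}\lambda_2\}$. Let $w=u-y$ and
$J=\int(|u|^{p-2}+|y|^{p-2})w^2dx$. By $|w|\le2\max\{|u|,|y|\}$ and H\"older's
inequality,
\begin{equation}\label{J}
2^{2-p}\|w\|_p^p\le J\le\big(\|u\|_p^{p-2}+\|y\|_p^{p-2}\big)\|w\|_p^2 .
\end{equation}
In the identity
\[
2\big(|a|^{p-2}a-|b|^{p-2}b\big)(a-b)
=\big(|a|^{p-2}+|b|^{p-2}\big)(a-b)^2+\big(|a|^{p-2}-|b|^{p-2}\big)(a^2-b^2)
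\]
the last term is nonnegative. So \eqref{f3} yields
\begin{equation}\label{adiff}
2\langle A(u)-A(y),w\rangle\le-2\|w\|_V^2-\lambda_2J+C\|w\|^2 .
\end{equation}
Since $2\le q<p$, for each $\nu>0$ we have $|a|^{q-2}\le\nu|a|^{p-2}+C_\nu$. So
\eqref{s2} yields
\begin{equation}\label{sdiff}
\|\sigma(u)-\sigma(y)\|_{\call_2}^2\le\tfrac16\lambda_2J+C\|w\|^2 .
\end{equation}
Now \eqref{mon} follows from \eqref{J}--\eqref{sdiff}. Next, by \eqref{f1},
\eqref{f2} and \eqref{sgrow},
\begin{align*}
2\langle A(u),u\rangle&\le-2\|u\|_V^2-2\lambda_1\|u\|_p^p+3\|u\|^2
+\|g(t)\|^2+2\|\psi_1(t)\|_1,\\
|\langle A(u),y\rangle|&\le\|u\|_V\|y\|_V
+\big(C\|u\|_p^{p-1}+\|\psi_3(t)\|_{p'}\big)\|y\|_p+\|g(t)\|\,\|y\|,\\
2\|\sigma(u)\|_{\call_2}^2&\le\lambda_1\|u\|_p^p+C .
\end{align*}
With Young's inequality these give \eqref{coer} and \eqref{grow}, where
$f=C(1+\|g\|^2+\|\psi_1\|_1+\|\psi_3\|_{p'}^{p'})$.
\end{proof}

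By \eqref{f2}, \eqref{J} and \eqref{sdiff}, the maps $A(t,\cdot)$ and
$\sigma(t,\cdot)$ are continuous on $\calv$ for almost every $t$. After
changing the coefficients on a null set of times, we may assume that this and
the above inequalities hold for all $t$.

\begin{defn}
A solution of $du=\widetilde A(t,u)\,dt+\widetilde\sigma(t,u)\,dW$ with
$u(0)=u_0\in H$ is a continuous adapted $H$-valued process $u$ such that
$\E\big(\sup_{t\le T}\|u(t)\|^2+\int_0^T\Lambda(u)\,dt\big)<\infty$ and, almost
surely, the integrated equation holds in $\calv^*$ for all $t\in[0,T]$.
\end{defn}

The following two results are valid on any stochastic basis that satisfies the
usual conditions and carries a cylindrical Wiener process $W$.

\begin{prop}\label{tools}
{\rm(i) \cite[Theorem 2.1]{RRW}} Let $\widetilde A:[0,T]\times\calv\to\calv^*$
and $\widetilde\sigma:[0,T]\times\calv\to\call_2$ be measurable in $t$ and
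continuous in $u$. Suppose there are $c_1,c_2>0$ and $f_1\in L^1(0,T)$ such
that, for all $t$ and all $u,y\in\calv$,
\begin{align*}
2\langle\widetilde A(u)-\widetilde A(y),u-y\rangle
+\|\widetilde\sigma(u)-\widetilde\sigma(y)\|_{\call_2}^2&\le c_1\|u-y\|^2,\\
2\langle\widetilde A(u),u\rangle+\|\widetilde\sigma(u)\|_{\call_2}^2
+c_2\Lambda(u)&\le c_1\|u\|^2+f_1(t),\\
|\langle\widetilde A(u),y\rangle|&\le c_1\big(\Lambda(u)+\Lambda(y)\big)+f_1(t).
\end{align*}
Then $du=\widetilde A(u)\,dt+\widetilde\sigma(u)\,dW$ has exactly one solution
for each $u_0\in H$.

{\rm(ii) \cite[Theorem 2.1]{GS}} Let $w$ be an adapted process with paths in
$\cale$ and deterministic initial value, such that
$dw=(a_1+a_2+a_3)\,dt+b\,dW$ in $\calv^*$. Suppose $a_1,a_2,a_3,b$ are
progressively measurable, with paths in $L^2(0,T;V^*)$, $L^{p'}(0,T;L^{p'})$,
$L^r(0,T;H)$ for some $r>1$, and $L^2(0,T;\call_2)$, respectively. Then
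\[
d\|w\|^2=\big(2\langle a_1+a_2+a_3,w\rangle+\|b\|_{\call_2}^2\big)\,dt+2(w,b\,dW).
\]
\end{prop}

Part (ii) is the case $(V_1,V_2,V_3)=(V,L^p,H)$ of the cited theorem. Part (i)
is the case in which the function $R$ of \cite{RRW} is $\Lambda$ and the space
$K$ is $L^2([0,T]\times\Omega;V)\cap L^p([0,T]\times\Omega;L^p)$, with the sum
of the two norms. The requirements (K) of \cite{RRW} on this pair are met for
the following reasons. The space $K$ is reflexive, and it lies between
$L^p([0,T]\times\Omega;\calv)$ and $L^1([0,T]\times\Omega;\calv)$ with dense
continuous embeddings. Multiplication by a scalar function bounded by one does
not increase its norm. The function $\Lambda$ is continuous, even and convex,
with $\Lambda(0)=0$. Finally, if $m=\E\int_0^T\Lambda(z)\,dt$, then
$\min\{(m/2)^{1/2},(m/2)^{1/p}\}\le\|z\|_K\le m^{1/2}+m^{1/p}$.

\begin{lem}\label{wp}
For $\eps\in[0,1]$, $u_0\in H$ and bounded deterministic $v\in\calh$, the
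equation $du=(A(u)+\sigma(u)v)\,dt+\sqrt\eps\,\sigma(u)\,dW$ has exactly one
solution with $u(0)=u_0$.
\end{lem}

\begin{proof}
For $S\in\call_2$ and $w\in H$ we have
\begin{equation}\label{young}
2|(Sv,w)|\le\|S\|_{\call_2}^2+|v|^2\|w\|^2 .
\end{equation}
Hence \eqref{mon}--\eqref{grow} give the three conditions of
Proposition~\ref{tools}(i) for $\widetilde A=A+\sigma v$ and
$\widetilde\sigma=\sqrt\eps\,\sigma$.
\end{proof}

Taking $v=0$, we obtain the solution $u^\eps(\cdot,u_0)$ of \eqref{eq}. By
uniqueness, it is also the solution for any larger filtration with respect to
which $W$ is a Wiener process. So nothing is lost by working with the
filtration of Section 2.

\section{Uniform LDP of the reaction-diffusion equation}

In this section we verify \eqref{hyp} for equation \eqref{eq}, and then pass
from the Freidlin-Wentzell bounds to the Dembo-Zeitouni bounds. The main result
is the following.

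\begin{thm}\label{main}
Assume \eqref{f1}--\eqref{s4}. Then for each $u_0\in H$ the function $I_{u_0}$
in \eqref{rate} is a good rate function on
$\cale=C([0,T],H)\cap L^2(0,T;V)\cap L^p(0,T;L^p(\R^n))$. With these rate
functions, the Freidlin-Wentzell uniform LDP in $\cale$ holds for
$\{u^\eps(\cdot,u_0)\}$ on every bounded subset of $H$.
\end{thm}

The rate function is defined through the controlled equation
\begin{equation}\label{contr}
u_v(t)=u_0+\int_0^t\big(A(u_v)+\sigma(u_v)v\big)\,ds
\quad\text{in }\calv^*,\qquad t\in[0,T].
\end{equation}
We show in Lemma~\ref{skel} that it has a unique solution
$u_v(\cdot,u_0)\in\cale$ for each $v\in\calh$, and we set
\begin{equation}\label{rate}
I_{u_0}(\phi)=\inf\big\{\tfrac12\|v\|_\calh^2:\ v\in\calh,\ u_v(\cdot,u_0)=\phi\big\}.
\end{equation}
The next lemma measures at once the effect of the initial value, the control
and the noise.

\begin{lem}\label{stab}
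For all $R,N>0$ there is $L_1=L_1(R,N)>0$ with the following property. Let
$\widetilde W$ be a cylindrical Wiener process under a probability measure $Q$
equivalent to $P$. Let $\eps\in[0,1]$ and $\mu\ge0$, and let $v,h\in\cala_N$
satisfy $\|v-h\|_\calh\le\mu$ almost surely. Suppose that $u$ and $y$ are
adapted processes with paths in $\cale$ such that
\[
du=\big(A(u)+\sigma(u)v\big)dt+\sqrt\eps\,\sigma(u)\,d\widetilde W,
\qquad
dy=\big(A(y)+\sigma(y)h\big)dt,
\]
with initial values $u_0,y_0\in H$ and $\|y_0\|\le R$. Then for every
$\delta>0$,
\begin{equation}\label{key}
Q\big(\|u-y\|_\cale\ge\delta\big)
\le L_1\,\frac{\|u_0-y_0\|^2+\mu^2+\eps}{\min\{\delta^2,\delta^p\}} .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{sgrow} and H\"older's inequality, $\sigma(u)v$ and $\sigma(y)h$ have
paths in $L^r(0,T;H)$ with $r=2p/(p+q)>1$. Together with \eqref{f2}, this shows
that Proposition~\ref{tools}(ii) applies to $y$ and to $w=u-y$.

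For $y$, inequalities \eqref{coer} and \eqref{young} give
\[
\frac d{dt}\|y\|^2+\|\sigma(y)\|_{\call_2}^2\le(c+|h|^2)\|y\|^2+f .
\]
By Gronwall's inequality, almost surely,
\begin{equation}\label{apriori}
\int_0^T\|\sigma(y)\|_{\call_2}^2\,dt\le C_1:=\big(R^2+\|f\|_{L^1(0,T)}\big)e^{cT+N^2}.
\end{equation}

Now put $S=\sigma(u)-\sigma(y)$, so that
$\sigma(u)v-\sigma(y)h=Sv+\sigma(y)(v-h)$. Then
\begin{align*}
2\big(\sigma(u)v-\sigma(y)h,w\big)
&\le\|S\|_{\call_2}^2+\big(|v|^2+\|\sigma(y)\|_{\call_2}^2\big)\|w\|^2+|v-h|^2,\\
\eps\|\sigma(u)\|_{\call_2}^2&\le2\|S\|_{\call_2}^2+2\eps\|\sigma(y)\|_{\call_2}^2 .
\end{align*}
The three copies of $\|S\|^2_{\call_2}$ are absorbed by \eqref{mon}. To remove
the terms containing $\|w\|^2$, we use the weight
\[
\theta(t)=\exp\Big(-\int_0^t\big(c+|v|^2+\|\sigma(y)\|_{\call_2}^2\big)ds\Big),
\qquad \theta_0:=e^{-cT-N^2-C_1}\le\theta(t)\le1 .
\]
It\^o's formula for $\theta\|w\|^2$ and \eqref{apriori} then give, for all
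$t\in[0,T]$,
\begin{equation}\label{ito}
\theta(t)\|w(t)\|^2+\lambda\int_0^t\theta\,\Lambda(w)\,ds\le M(t),
\end{equation}
where
\[
M(t)=\|u_0-y_0\|^2+\mu^2+2C_1\eps
+2\sqrt\eps\int_0^t\theta\,\big(w,\sigma(u)\,d\widetilde W\big).
\]
By \eqref{ito} the continuous $Q$-local martingale $M$ is nonnegative. It is
therefore a supermartingale, and $Q(\sup_{t\le T}M(t)\ge a)\le M(0)/a$ for all
$a>0$. If $\|w\|_\cale\ge\delta$, then \eqref{ito} shows that
$\sup_{t\le T}M(t)\ge\lambda\theta_0\min\{\delta^2,\delta^p\}$. This proves
\eqref{key} with $L_1=(1+2C_1)/(\lambda\theta_0)$.
\end{proof}

\begin{lem}\label{skel}
For all $u_0\in H$ and $v\in\calh$, equation \eqref{contr} has a unique solution
in $\cale$. If $\|y_0\|\le R$ and $\|v\|_\calh,\|h\|_\calh\le N$, then the
distance $\delta=\|u_v(\cdot,u_0)-u_h(\cdot,y_0)\|_\cale$ satisfies
\begin{equation}\label{cont}
\min\{\delta^2,\delta^p\}\le L_1\big(\|u_0-y_0\|^2+\|v-h\|_\calh^2\big).
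\end{equation}
\end{lem}

\begin{proof}
For any two solutions at distance $\delta>0$, apply \eqref{key} with $\eps=0$.
Its left side equals one, which gives \eqref{cont} and uniqueness.

For bounded $v$, existence is Lemma~\ref{wp} with $\eps=0$. In general, let
$v_k=v1_{\{|v|\le k\}}$. Then $v_k\to v$ in $\calh$, so by \eqref{cont} the
solutions $u_{v_k}$ converge in $\cale$ to some $u$. By \eqref{f2} and the
continuity of $F$, we have $F(\cdot,\cdot,u_{v_k})\to F(\cdot,\cdot,u)$ in
$L^{p'}(0,T;L^{p'})$. By \eqref{J} and \eqref{sdiff}, we have
$\sigma(u_{v_k})\to\sigma(u)$ in $L^2(0,T;\call_2)$. Hence $u$ solves
\eqref{contr}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $\cale_0=\{u_0\in H:\|u_0\|\le R\}$, $X^\eps_{u_0}=u^\eps(\cdot,u_0)$ and
$\calg_{u_0}(v)=u_v(\cdot,u_0)$. By \eqref{cont}, $\calg_{u_0}$ is continuous
for the norm of $\calh$, hence Borel.

Let $v\in\cala_N$, and define $y=u_v(\cdot,u_0)$ path by path. By uniqueness on
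$[0,t]$, $y(t)$ is the value at time $t$ of $\calg_{u_0}(v1_{[0,t]})$, so $y$ is
adapted. Since $\sqrt\eps\,dW=v\,dt+\sqrt\eps\,dW^\eps_v$, under $Q^\eps_v$
equation \eqref{eq} takes the form
\[
du^\eps=\big(A(u^\eps)+\sigma(u^\eps)v\big)dt+\sqrt\eps\,\sigma(u^\eps)\,dW^\eps_v .
\]
Lemma~\ref{stab} with $h=v$, $\mu=0$ and $y_0=u_0$ gives
\[
Q^\eps_v\big(\|u^\eps(\cdot,u_0)-u_v(\cdot,u_0)\|_\cale\ge\delta\big)
\le\frac{L_1(R,N)\,\eps}{\min\{\delta^2,\delta^p\}}
\]
for all $u_0\in\cale_0$ and $v\in\cala_N$. Thus \eqref{hyp} holds, and
Proposition~\ref{crit} proves the theorem.
\end{proof}

We finish with the Dembo-Zeitouni uniform LDP, which is the second result of
\cite{W24}. It can be deduced from \eqref{cont} and \cite[Theorem 2.7]{Sal}. We
include the standard direct argument.

\begin{thm}\label{main1}
Assume \eqref{f1}--\eqref{s4}, and let $\calz\subset H$ be compact. Then for
every open set $G\subset\cale$ and every closed set $\Gamma\subset\cale$,
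\begin{align*}
\liminf_{\eps\to0}\ \inf_{u_0\in\calz}\eps\ln P\big(u^\eps(\cdot,u_0)\in G\big)
&\ge-\sup_{u_0\in\calz}\ \inf_{G}I_{u_0},\\
\limsup_{\eps\to0}\ \sup_{u_0\in\calz}\eps\ln P\big(u^\eps(\cdot,u_0)\in\Gamma\big)
&\le-\inf_{u_0\in\calz}\ \inf_{\Gamma}I_{u_0}.
\end{align*}
\end{thm}

\begin{proof}
In each inequality the left side $\ell\in[-\infty,0]$ is a limit along sequences
$\eps_k\to0$ and $z_k\in\calz$. By compactness we may assume that
$z_k\to z\in\calz$.

For the first inequality, let $v\in\calh$ satisfy $u_v(\cdot,z)\in G$. By
\eqref{cont} there is $\delta>0$ such that $G$ contains the $\delta$-ball around
$u_v(\cdot,z_k)$ for all large $k$. Then \eqref{fw1} gives
$\ell\ge-\frac12\|v\|^2_\calh$. Hence $\ell\ge-\inf_GI_z$.

For the second, we may assume $\inf_\Gamma I_z>0$. Let $0<s<\inf_\Gamma I_z$.
The compact set $I^s_z$ has distance at least $2\delta$ from $\Gamma$ for some
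$\delta>0$. By \eqref{level} and \eqref{cont}, $I^s_{z_k}$ has distance at least
$\delta$ from $\Gamma$ for all large $k$. Then \eqref{fw2} gives $\ell\le-s$.
Hence $\ell\le-\inf_\Gamma I_z$.
\end{proof}

\end{document}
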